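\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=2.3cm]{geometry}
\numberwithin{equation}{section}
\allowdisplaybreaks

\theoremstyle{definition}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Assumptions}[Theorem]{Assumptions}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Remark}[Theorem]{Remark}

\newcommand{\uu}{\mathbf{u}}
\newcommand{\UU}{\mathbf{U}}
\newcommand{\vv}{\mathbf{v}}
\newcommand{\ww}{\mathbf{w}}
\newcommand{\BB}{\mathbf{B}}
\newcommand{\CC}{\mathbf{C}}
\newcommand{\HH}{\mathbf{H}}
\newcommand{\Sb}{\mathbf{S}}
\newcommand{\JJ}{\mathbf{J}}
\newcommand{\KK}{\mathbf{K}}
\newcommand{\jj}{\mathbf{j}}
\newcommand{\D}{\mathrm{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\na}{\nabla}
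\newcommand{\dx}{\,\mathrm{d}x}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dv}{div}

\title{A short proof of the relative energy inequality and of weak-strong uniqueness for viscoelastic phase separation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the relative energy inequality, and hence of the weak-strong uniqueness principle, that Brunk and Lukáčová-Medviďová obtained for a viscoelastic phase separation model in two space dimensions. The principal part of the system is uniformly elliptic, and all other terms can be estimated together by counting their factors. The proof uses neither an energy inequality nor a cancellation between the equations, and it asks less of the regular solution. An appendix recovers the original Gronwall weight and treats the reduced model in three dimensions.
\end{abstract}

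\section{Introduction}

When a polymer solution demixes, its two components relax on very different time scales. Tanaka \cite{Tanaka} named the resulting process viscoelastic phase separation, and Zhou, Zhang and E \cite{ZZE} gave a model consistent with thermodynamics. We consider the diffusive variant for which global weak solutions were constructed in \cite{BLex}. It couples a Cahn-Hilliard equation, through cross-diffusion, to a bulk stress, and both to the Navier-Stokes-Peterlin system.

Brunk and Lukáčová-Medviďová \cite[Theorem 4.3]{BL} proved a relative energy inequality for this model in two dimensions, in the tradition of Dafermos \cite{Daf} and DiPerna \cite{DiP}. They add the energy inequalities of two solutions and test each solution with the other. They then reassemble the relative dissipation equation by equation, which takes several cancellations and a long identity for the cross-diffusion.

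The same calculation underlies the three-dimensional result in \cite{B3d}. A version with frozen coefficients and residuals is stated in \cite{BDE}; see also the thesis \cite{Bth}. A discrete version is proved in \cite{BEHL2} for the system without flow, under a strict inequality between the mobilities that fails here. Gau and Hopf \cite{GH} obtain stability by gradient flow methods for a simplified model with constant mobility and no flow.

The purpose of this note is to show that the two-dimensional theorem does not depend on the thermodynamic structure. We subtract the equations and test with the difference, as Lions and Prodi \cite{LP} did for the Navier-Stokes equations. Instead of preserving the square in the cross-diffusion, we multiply it out. Together with the other diffusion terms, its leading part is uniformly elliptic. Every remaining term has one of three shapes, so one pointwise Lipschitz estimate and Ladyzhenskaya's inequality handle them all.

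We take the relative energy functional from \cite{BL}. The formula for its derivative in Lemma \ref{lem:chain} is the one used in \cite{BEHL1,BEHL2}. That diffusion of the bulk stress gives control of the chemical potential is known from the existence theory \cite{BLex,B3d}.

The proof consists of Lemma \ref{lem:chain} and Section \ref{sec:proof}. Its Gronwall weight is a different expression from the one in \cite{BL}, and is integrable under weaker hypotheses. The Appendix derives the weight of \cite{BL} itself from the same lemma, this time using cancellations, and also covers the reduced model in three dimensions. We do not treat the conditional result \cite[Corollary 4.7]{BL}, which rests on a separate paper.

\section{Mathematical Model}

Let $\Omega\subset\mathbb R^2$ be a bounded convex domain. The unknown $z=(\phi,q,\uu,\CC)$ consists of the volume fraction, the bulk stress, the velocity and the conformation tensor. With mobility $m=n^2$ and symmetric gradient $\D\uu$, the system of \cite{BL} is
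\begin{equation}\label{eq:model}
\begin{aligned}
\partial_t\phi+\uu\cdot\na\phi&=\dv(n(\phi)\JJ),\\
\partial_tq+\uu\cdot\na q&=-q/\tau_b(\phi)-A(\phi)\dv\JJ+\varepsilon_1\Delta q,\\
\partial_t\uu+(\uu\cdot\na)\uu&=\dv\big(\eta(\phi)\D\uu+(\tr\CC)\CC\big)-\na p+\mu\na\phi,\qquad\dv\uu=0,\\
\partial_t\CC+(\uu\cdot\na)\CC&=(\na\uu)\CC+\CC(\na\uu)^\top-h(\phi)\tr\CC\,\big((\tr\CC)\CC-\mathbf I\big)+\varepsilon_2\Delta\CC,
\end{aligned}
\end{equation}
where
\[
\mu=-c_0\Delta\phi+F'(\phi),\qquad \JJ=n(\phi)\na\mu-\na(A(\phi)q).
\]
On $\partial\Omega$, the velocity and the normal derivatives of $\phi,\mu,q,\CC$ vanish.

\begin{Assumptions}\label{ass}\leavevmode
\begin{itemize}
\item The constants $c_0,\varepsilon_1,\varepsilon_2$ are positive.
\item The functions $n,\eta,\tau_b,h,A$ lie between two positive constants. They and $A'$ are Lipschitz.
\item $F\in C^3(\mathbb R)$, $F''\ge-c_4$ with $c_4\ge0$, and $|F'''(s)|\le c(1+|s|)$.
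\end{itemize}
\end{Assumptions}

All of this is assumed in \cite{BL}. The bound on $\eta'$ is missing from the list of assumptions there, but it is used in the proof and listed in \cite{B3d}.

\section{Preliminaries}

We write $\|\cdot\|_p$ for the norm of $L^p(\Omega)$ and $L^p(E)$ for $L^p(0,T;E)$. The space of solenoidal fields in $H^1_0(\Omega)^2$ is $V$. Besides the inequalities of Sobolev and Poincaré, we use those of Ladyzhenskaya and Korn (see \cite{Temam}), and the $H^2$ estimate on convex domains \cite[Theorem 3.2.1.3]{Gris}:
\begin{align}
\|f\|_4^2&\le c\|f\|_2\|f\|_{H^1}&&\text{for }f\in H^1(\Omega),\label{eq:lady}\\
\|\na\ww\|_2^2&=2\|\D\ww\|_2^2&&\text{for }\ww\in V,\label{eq:korn}\\
\|f\|_{H^2}&\le c(\|\Delta f\|_2+\|f\|_2)&&\text{for }f\in H^2(\Omega)\text{ with }\partial_{\mathbf n}f=0.\label{eq:ell}
\end{align}

Test functions are quadruples $\omega=(\xi,\zeta,\ww,\BB)$ in $W=H^1(\Omega)\times H^1(\Omega)\times V\times H^1(\Omega)^{2\times2}$. We add the weak forms of the four equations, giving the last one the factor $\frac12$. The time derivatives combine to
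\[
\langle\partial_tz,\omega\rangle=\langle\partial_t\phi,\xi\rangle+\langle\partial_tq,\zeta\rangle+\langle\partial_t\uu,\ww\rangle+\tfrac12\langle\partial_t\CC,\BB\rangle .
\]
Evaluate all coefficients at $\phi$, and put $\JJ^0=n\na\mu-A\na q$ and $\JJ^0_\omega=n\na\xi-A\na\zeta$. The cross-diffusion contributes the integrand
\[
\JJ\cdot\big(n\na\xi-\na(A\zeta)\big)=(\JJ^0-A'q\na\phi)\cdot(\JJ^0_\omega-A'\zeta\na\phi).
\]
After multiplying this out, the full spatial integrand is $P(z;\omega)=P_0+P_1+P_2+P_3$, with
\begin{align*}
P_0&=\JJ^0\cdot\JJ^0_\omega+\varepsilon_1\na q\cdot\na\zeta+\eta\,\D\uu:\D\ww+\tfrac{\varepsilon_2}2\na\CC:\na\BB,\\
P_1&=-A'q\na\phi\cdot\JJ^0_\omega+(\uu\cdot\na\phi)\xi+(\tr\CC)\CC:\na\ww,\\
P_2&=(\uu\cdot\na q-A'\na\phi\cdot\JJ^0)\zeta+\big((\uu\cdot\na)\uu-\mu\na\phi\big)\cdot\ww
+\tfrac12\big((\uu\cdot\na)\CC-(\na\uu)\CC-\CC(\na\uu)^\top\big):\BB,\\
P_3&=\big(1/\tau_b+|A'\na\phi|^2\big)q\zeta+\tfrac12h\tr\CC\,\big((\tr\CC)\CC-\mathbf I\big):\BB.
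\end{align*}

\begin{Definition}\label{def:weak}
We call $z$ a \emph{weak solution} on $(0,T)$ if
\begin{gather*}
\phi\in L^\infty(H^1)\cap L^2(H^3),\qquad \partial_{\mathbf n}\phi=0,\qquad \mu=-c_0\Delta\phi+F'(\phi)\in L^2(H^1),\\
q,\CC\in L^\infty(L^2)\cap L^2(H^1),\qquad\uu\in L^\infty(L^2)\cap L^2(V),\qquad\partial_tz\in L^{4/3}(W^*),
\end{gather*}
and if, for almost every time,
\begin{equation}\label{eq:weak}
\langle\partial_tz,\omega\rangle+\int_\Omega P(z;\omega)\dx=0\qquad\text{for all }\omega\in W.
\end{equation}
\end{Definition}

The weak solutions of \cite{BL} have these properties. We sort the unknowns and the test functions into two groups each:
\begin{align*}
X&=(\phi,\na\phi,q,\uu,\CC),& Y&=(\mu,\na\mu,\na q,\na\uu,\na\CC),\\
X_\omega&=(\zeta,\ww,\BB),& Y_\omega&=(\xi,\na\xi,\na\zeta,\na\ww,\na\BB).
\end{align*}
A weak solution has $Y\in L^2(L^2)$ and, by \eqref{eq:lady}, $X\in L^4(L^4)$. Let each of these four letters stand for any of its scalar components. Then the $P_i$ are finite sums of terms of the following shapes:
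\begin{equation}\label{eq:shape}
P_0:\ f\,Y\,Y_\omega,\qquad P_1:\ f\,XX\,Y_\omega,\qquad P_2:\ f\,XY\,X_\omega,\qquad P_3:\ f\,X\,X_\omega\ \text{ or }\ f\,XXX\,X_\omega .
\end{equation}
Here $f=f(\phi)$ is bounded and Lipschitz. It is constant whenever the factor $Y$ is $\mu$ itself or a component of $\na\CC$. This is all that the main proof uses about $P_1,P_2,P_3$. We write the bilinear form $P_0$ as $P_0(\phi;Y,Y_\omega)$.

A second solution is denoted by $\bar z=(\psi,Q,\UU,\HH)$. Its chemical potential is $\pi$, its flux is $\KK=n(\psi)\na\pi-\na(A(\psi)Q)$, and its two groups are $\bar X,\bar Y$.

\begin{Definition}\label{def:reg}
A weak solution $\bar z$ is \emph{regular} if
\[
Q,\UU,\HH\in L^4(L^6),\qquad\na\pi,\na Q,\na\UU\in L^2(L^3),\qquad\partial_t\psi\in L^{4/3}(L^2).
\]
\end{Definition}

By interpolation, every weak solution has $\psi\in L^4(H^2)\subset L^4(W^{1,6})$. A regular solution therefore has $\bar X\in L^4(L^6)$.

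\begin{Remark}\label{rem:class}
The \emph{more regular weak solutions} of \cite[Definition 3.6]{BL} satisfy, among other conditions,
\begin{gather*}
Q,\UU,\HH\in L^4(L^\infty),\qquad Q\in L^4(W^{1,6}),\qquad\UU\in L^2(W^{1,3}),\\
\KK\in L^4(L^4),\qquad\dv\KK\in L^2(L^2),\qquad\dv(\psi\UU-n(\psi)\KK)\in L^2(L^2).
\end{gather*}
The last expression equals $-\partial_t\psi$, and $n(\psi)\na\pi=\KK+A(\psi)\na Q+A'(\psi)Q\na\psi\in L^2(L^3)$. These solutions are thus regular. So are the \emph{strong solutions} of \cite[Definition 3.7]{BL}, for which $Q,\UU,\HH\in L^\infty(H^1)\cap L^2(H^2)$, $\pi\in L^2(H^2)$ and $\partial_t\psi\in L^2(L^2)$.
\end{Remark}

\section{Relative energy}

We denote the differences of two solutions by
\[
(\theta,r,\vv,\Sb)=z-\bar z,\qquad\nu=\mu-\pi,\qquad\delta X=X-\bar X,\qquad\delta Y=Y-\bar Y.
\]
Fix $a>c_4/2$. The relative energy and the relative dissipation of \cite{BL} are
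\begin{align*}
\cE&=\int_\Omega\frac{c_0}2|\na\theta|^2+F(\phi)-F(\psi)-F'(\psi)\theta+a\theta^2+\frac12r^2+\frac12|\vv|^2+\frac14|\Sb|^2\dx,\\
\cD(t)&=\int_0^t\!\!\int_\Omega\big|n(\phi)\na\nu-\na(A(\phi)r)\big|^2+\frac{r^2}{\tau_b(\phi)}+\varepsilon_1|\na r|^2+\eta(\phi)|\D\vv|^2\\
&\hspace{5cm}+\frac12h(\phi)(\tr\CC)^2|\Sb|^2+\frac{\varepsilon_2}2|\na\Sb|^2\dx\,\mathrm ds.
\end{align*}
From now on $c$ denotes constants that depend only on $\Omega$, $a$ and the data in Assumptions \ref{ass}. Taylor's formula and $F''\ge-c_4$ give
\begin{equation}\label{eq:coer}
\|\delta X\|_2^2\le c\,\cE,\qquad\text{and in particular}\qquad\|\theta\|_6^2\le c\|\theta\|_{H^1}^2\le c\,\cE .
\end{equation}

\begin{Lemma}\label{lem:chain}
Let $z$ be a weak solution and $\bar z$ a regular one. Put
\[
\omega=(\nu+2a\theta,\,r,\,\vv,\,\Sb),\qquad\rho=F'(\phi)-F'(\psi)-F''(\psi)\theta .
\]
Then $\cE$ is absolutely continuous on $[0,T]$, and almost everywhere
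\begin{equation}\label{eq:id}
\cE'+\int_\Omega P(z;\omega)-P(\bar z;\omega)\dx=\int_\Omega\rho\,\partial_t\psi\dx .
\end{equation}
\end{Lemma}

\begin{proof}
By \eqref{eq:weak} and \eqref{eq:shape}, the functionals $\partial_tz$ and $\partial_t\bar z$ act on $Y_\omega$ through coefficients in $L^2(L^2)$, and on $X_\omega$ through coefficients in $L^{4/3}(L^{4/3})$. Our $\omega$ has $Y_\omega\in L^2(L^2)$ and $X_\omega\in L^4(L^4)$, so the pairings are integrable in time. In view of \eqref{eq:weak}, it suffices to prove
\begin{equation}\label{eq:chain}
\cE(t)-\cE(s)=\int_s^t\Big(\langle\partial_t(z-\bar z),\omega\rangle+\int_\Omega\rho\,\partial_t\psi\dx\Big)\,\mathrm dt'.
\end{equation}
Reflect $z,\bar z$ evenly at $0$ and $T$, and mollify in time to obtain $z_k,\bar z_k$. Define $\omega_k,\rho_k$ from them by the same formulas. For these functions \eqref{eq:chain} is the classical chain rule, after an integration by parts that uses $\partial_{\mathbf n}\theta_k=0$.

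As $k\to\infty$, the coefficients above and the linear parts of $\omega_k$ converge strongly in the spaces just named, and $\partial_t\psi_k\to\partial_t\psi$ in $L^{4/3}(L^2)$. The nonlinear parts converge almost everywhere along a subsequence, and
\[
\|F'(\phi_k)\|_{H^1}\le c(1+\|\phi_k\|_6^2)(1+\|\phi_k\|_{W^{1,6}}),\qquad\|\rho_k\|_2\le c(1+\|\phi_k\|_6+\|\psi_k\|_6)^3 .
\]
Hence $F'(\phi_k)$ and likewise $F'(\psi_k)$ converge weakly in $L^2(H^1)$, and $\rho_k$ converges weakly in $L^4(L^2)$. The right side of \eqref{eq:chain} therefore passes to the limit.

Next apply the classical chain rule to the squared norm of $z_k-z_l$ in $H^1\times L^2\times L^2\times L^2$, and average over $s$. The same strong convergences show that $z_k$ is Cauchy in this space, uniformly on $[0,T]$, and so is $\bar z_k$. The relative energy is continuous with respect to this norm, so the left side converges for all $s,t\in[0,T]$.
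\end{proof}

\begin{Theorem}[Relative energy]\label{thm:main}
Let Assumptions \ref{ass} hold. Let $z$ be a weak solution and $\bar z$ a regular solution on $(0,T)$. There are $b,c>0$, independent of the solutions, such that
\begin{equation}\label{eq:main}
\cE(t)+b\,\cD(t)\le\cE(0)+\int_0^tg(s)\cE(s)\,\mathrm ds\qquad\text{for all }t\in[0,T],
\end{equation}
where $g=c\big(\|X\|_4^4+\|\bar Y\|_2^2+\|G\|_3^2\big)\in L^1(0,T)$ and
\[
G=1+\phi^2+|\bar X|^2+|\na\pi|+|\na Q|+|\na\UU|+|\partial_t\psi|^{2/3}.
\]
\end{Theorem}

\begin{Theorem}[Weak-strong uniqueness]\label{thm:wsu}
If in addition $z(0)=\bar z(0)$, then $z=\bar z$ almost everywhere in $\Omega\times(0,T)$. This applies in particular when $\bar z$ is a strong solution.
\end{Theorem}

\begin{proof}[Proof of Theorem \ref{thm:wsu}]
Gronwall's lemma and \eqref{eq:main} give $\cE(t)\le\cE(0)\exp\int_0^tg=0$. Now use \eqref{eq:coer} and Remark \ref{rem:class}.
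\end{proof}

\section{Relative Energy Proof}\label{sec:proof}

We prove Theorem \ref{thm:main}. Definitions \ref{def:weak} and \ref{def:reg} give $G\in L^2(L^3)$, and hence $g\in L^1(0,T)$. The estimates below hold at almost every time. Put
\[
M=1+|X|+|\bar X|,\qquad N^2=\|\delta X\|_{H^1}^2+\|\delta Y\|_2^2,\qquad R=\int_\Omega(M^2+|\bar Y|)\,|\delta X|^2+G^2\theta^2\dx .
\]
The principal part will supply $N^2$, and all errors will be collected in $R$.

\subsection{The principal part}

We have
\[
P_0(\phi;\delta Y,\delta Y)=|n\na\nu-A\na r|^2+\varepsilon_1|\na r|^2+\eta|\D\vv|^2+\tfrac{\varepsilon_2}2|\na\Sb|^2 .
\]
Since $n|\na\nu|\le|n\na\nu-A\na r|+A|\na r|$, and by \eqref{eq:korn}, its integral controls the squared $L^2$ norms of $\na\nu,\na r,\na\vv$ and $\na\Sb$. Moreover,
\[
\nu=-c_0\Delta\theta+F'(\phi)-F'(\psi),\qquad\int_\Omega\Delta\theta\dx=0,\qquad|F'(\phi)-F'(\psi)|\le cG|\theta| .
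\]
Poincaré's inequality thus gives $\|\nu\|_2\le c(\|\na\nu\|_2+\|G\theta\|_2)$, and \eqref{eq:ell} gives $\|\theta\|_{H^2}\le c(\|\nu\|_2+\|G\theta\|_2)$. As $\|\delta X\|_2^2\le R$, we obtain
\begin{equation}\label{eq:garding}
N^2\le c\int_\Omega P_0(\phi;\delta Y,\delta Y)\dx+cR .
\end{equation}
The integrand of $\cD$ is at most $c(|\delta Y|^2+M^2|\delta X|^2)$, so we also have
\begin{equation}\label{eq:D}
\cD'\le c(N^2+R).
\end{equation}

\subsection{The remainder}

Fix $\omega$ as in Lemma \ref{lem:chain}. Write $P(z;\omega)=P(\phi,X,Y)$, where the first slot is the argument of the coefficients $f$. We pass from $\bar z$ to $z$ one slot at a time. The shapes \eqref{eq:shape} give, pointwise,
\begin{align*}
|P(\phi,\bar X,\bar Y)-P(\psi,\bar X,\bar Y)|&\le c\,G|\theta|\,\big(|Y_\omega|+M|X_\omega|\big),\\
|P(\phi,X,\bar Y)-P(\phi,\bar X,\bar Y)|&\le c\,|\delta X|\,\big(M|Y_\omega|+(|\bar Y|+M^2)|X_\omega|\big),\\
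|P(\phi,X,Y)-P(\phi,X,\bar Y)-P_0(\phi;\delta Y,Y_\omega)|&\le c\,M|\delta Y|\,|X_\omega| .
\end{align*}
The first line holds because $f$ is Lipschitz and the terms containing $\pi$ itself or $\na\HH$ have constant $f$. The second is the mean value theorem for monomials of degree at most three. In the third, only $P_2$ contributes.

Our test function satisfies $|X_\omega|\le|\delta X|$ and $|Y_\omega-\delta Y|\le2a|\delta X|$. Adding the three lines therefore yields
\[
\big|P(z;\omega)-P(\bar z;\omega)-P_0(\phi;\delta Y,\delta Y)\big|\le c\big(M|\delta X|+G|\theta|\big)\big(|\delta Y|+M|\delta X|\big)+c|\bar Y||\delta X|^2 .
\]
Taylor's formula gives $|\rho|\le cG^{1/2}\theta^2$, hence $|\rho\,\partial_t\psi|\le cG^2\theta^2$. By \eqref{eq:id} and the Cauchy-Schwarz inequality,
\begin{equation}\label{eq:rem}
\cE'+\int_\Omega P_0(\phi;\delta Y,\delta Y)\dx\le cNR^{1/2}+cR .
\end{equation}

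\subsection{Gronwall-type estimate}

By \eqref{eq:garding}, \eqref{eq:rem} and Young's inequality, $\cE'+2\lambda N^2\le cR$ for some constant $\lambda>0$. By \eqref{eq:D} we can choose $b>0$ so that
\[
\cE'+b\,\cD'+\lambda N^2\le cR .
\]
Hölder's inequality, \eqref{eq:lady} and \eqref{eq:coer} give
\[
R\le\big(\|M\|_4^2+\|\bar Y\|_2\big)\|\delta X\|_4^2+\|G\|_3^2\|\theta\|_6^2\le c\big(\|M\|_4^2+\|\bar Y\|_2\big)\cE^{1/2}N+c\|G\|_3^2\,\cE .
\]
We absorb $N$ by Young's inequality and note that $\|M\|_4^4\le c(\|X\|_4^4+\|G\|_3^2)$. The result is $\cE'+b\,\cD'\le g\,\cE$. Integration in time proves Theorem \ref{thm:main}.\qed

\section{Conclusion}

In two dimensions the relative energy inequality follows from the ellipticity of $P_0$ and the shapes \eqref{eq:shape}. The signs and the precise form of the convective, capillary, elastic and relaxation terms play no role, and neither does the symmetry of $\CC$.

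\section{Appendix}

Theorems \ref{thm:main} and \ref{thm:wsu} do not depend on this appendix. Here we evaluate \eqref{eq:id} exactly, freezing the coefficients at $z$ as in \cite{BDE} and using the cancellations of \cite{BL,LMN}.

\begin{Proposition}[The original weight]\label{prop:weight}
Let $z$ be a weak solution and $\bar z$ a more regular weak solution as in Remark \ref{rem:class}, with symmetric conformation tensors as in \cite{BL}. For every $b\in(0,1)$, inequality \eqref{eq:main} holds with $g$ replaced by
\begin{align*}
g_*=c_b\Big(&(1+\|Q\|_\infty^2)(1+\|\na\psi\|_3^2)+(\|\UU\|_\infty^2+\|\KK\|_3^2)(1+\|\na\phi\|_3^2)+\|\na\pi\|_3^2+\|\na Q\|_3^2\\
&+\|\D\UU\|_3^2+\|\HH\|_4^4+\|\HH\|_\infty^2\|\tr\CC\|_3^2+\big\|(1+|\phi|+|\psi|)\partial_t\psi\big\|_{6/5}\Big).
\end{align*}
\end{Proposition}

Each summand is at most a constant times the weight displayed at the end of \cite[Section 5]{BL}. This is immediate except for the last one. By the equation for $\psi$, that one is at most
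\[
\|\partial_t\psi\|_2(\|\phi\|_3+\|\psi\|_3)+c\|\dv\KK\|_2+c(\|\UU\|_\infty+\|\KK\|_4)\|\na\psi\|_3 ,
\]
which is dominated by the same weight. The proposition thus gives \cite[Theorem 4.3]{BL} exactly as stated.

\begin{proof}
Write $[f]=f(\phi)-f(\psi)$ and $\JJ_\phi(\xi,\zeta)=n(\phi)\na\xi-\na(A(\phi)\zeta)$. Put $\jj=\JJ_\phi(\nu,r)$ and
\[
\Lambda(\xi,\zeta)=(\JJ_\phi-\JJ_\psi)(\xi,\zeta)=[n]\na\xi-[A]\na\zeta-\zeta\na[A].
\]
From now on $\xi=\nu+2a\theta$. We claim that the integral on the left of \eqref{eq:id} equals $\cD'+\int_\Omega I_1+I_2+I_3\dx$, where
\begin{align*}
I_1&=2an(\phi)\na\theta\cdot\jj+\Lambda(\pi,Q)\cdot\big(\jj+2an(\phi)\na\theta\big)+\KK\cdot\Lambda(\xi,r),\\
I_2&=\theta\big(\vv\cdot\na(\pi+2a\psi)-\UU\cdot\na\xi\big)-Q\,\vv\cdot\na r-\UU\cdot(\vv\cdot\na)\vv-\tfrac12\HH:(\vv\cdot\na)\Sb\\
&\quad+\HH\Sb:\na\vv-\Sb^2:\D\UU,\\
I_3&=[1/\tau_b]Qr+[\eta]\D\UU:\D\vv+\tfrac12\big([h](\tr\CC)^2+h(\psi)\tr(\CC+\HH)\tr\Sb\big)\HH:\Sb\\
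&\quad-\tfrac12\big(h(\phi)\tr\Sb+[h]\tr\HH\big)\tr\Sb .
\end{align*}
The cross-diffusion contributes $(\JJ-\KK)\cdot\JJ_\phi(\xi,r)+\KK\cdot\Lambda(\xi,r)$. This equals $|\jj|^2+I_1$, because $\JJ-\KK=\jj+\Lambda(\pi,Q)$.

The transport of $\phi$ and the capillary force contribute $2a\theta\,\vv\cdot\na\phi+(\xi\UU-\pi\vv)\cdot\na\theta$. The transport of $q$ contributes $(\uu\cdot\na r+\vv\cdot\na Q)r$, and similarly for $\uu$ and $\CC$. Integration by parts turns these into the first line of $I_2$.

By the Cayley-Hamilton theorem and $\dv\vv=0$, the elastic stress contributes $(\CC^2-\HH^2):\na\vv=(\Sb\CC+\HH\Sb):\na\vv$. The stretching terms contribute $-\Sb\CC:\na\vv-\Sb^2:\D\UU$. Their sum is the second line of $I_2$. The remaining diffusion and relaxation terms give $I_3$ and the rest of $\cD'$, which proves the claim.

Let $e=|(r,\vv,\Sb)|$ and $\sigma=|\delta X|+|\jj|+|\na r|+|\na\vv|+|\na\Sb|+|\tr\CC||\Sb|$. Then
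\[
\|e\|_{H^1}^2\le c\|\sigma\|_2^2\le c(\cD'+\cE),\qquad|\na\xi|\le c(\sigma+|\na\phi|e),
\]
the latter because $n(\phi)\na\nu=\jj+\na(A(\phi)r)$. Also $|\na[A]|\le c|\na\theta|+c|\theta|\min(|\na\phi|,|\na\psi|)$. With
\[
G_*=|\na\pi|+|\na Q|+|\D\UU|+|\KK|+(1+|Q|)|\na\psi|+|\HH||\tr\CC|
\]
we obtain, pointwise,
\begin{align*}
|I_1+I_2+I_3|\le c\big(&(1+|Q|+|\UU|)\,|\delta X|\,\sigma+G_*\,|\theta|\,\sigma+(|\KK|+|\D\UU|)\,|\delta X|\,e\\
&+(|\KK|+|\UU|)\,|\na\phi|\,|\theta|\,e+|\HH|\,e\,\sigma+|\HH|^2e^2\big).
\end{align*}
Apply Hölder's inequality to the first four products, with exponents $(\infty,2,2)$, $(3,6,2)$, $(3,2,6)$ and $(3,3,6,6)$. For the last two, \eqref{eq:lady} gives $\|e\HH\|_2^2\le c\|\HH\|_4^2\,\cE^{1/2}\|\sigma\|_2$. Finally,
\[
\|\rho\,\partial_t\psi\|_1\le c\big\|(1+|\phi|+|\psi|)\partial_t\psi\big\|_{6/5}\|\theta\|_{12}^2 .
\]
Young's inequality now yields
\begin{equation}\label{eq:app}
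\|I_1+I_2+I_3\|_1+\|\rho\,\partial_t\psi\|_1\le(1-b)\cD'+g_*\cE .
\end{equation}
We insert this into \eqref{eq:id} and integrate in time.
\end{proof}

The \emph{reduced model} is \eqref{eq:model} without $\CC$, on a bounded convex domain in $\mathbb R^3$. Its weak solutions \cite{B3d} satisfy \eqref{eq:weak}, and $q,\uu$ lie in the spaces of Definition \ref{def:weak}. The other regularity is
\[
\phi\in L^\infty(H^1)\cap L^2(H^2),\quad\partial_t\phi\in L^2((H^1)^*),\quad\mu\in L^{5/3}(W^{1,5/3}),\quad\JJ\in L^2(L^2).
\]
At almost every time $\JJ,\na q,q\na\phi\in L^2(\Omega)$, so $\omega_z=(\mu,q,\uu)$ is a test function. Let $E(z)=\int_\Omega\frac{c_0}2|\na\phi|^2+F(\phi)+\frac12q^2+\frac12|\uu|^2\dx$. These solutions also satisfy the energy inequality, which can be written as
\begin{equation}\label{eq:energy}
E(z(t))+\int_0^t\!\!\int_\Omega P(z;\omega_z)\dx\,\mathrm ds\le E(z(0))\qquad\text{for almost all }t.
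\end{equation}

\begin{Proposition}[Reduced model, $d=3$; cf.\ {\cite[Theorems 4.5 and 4.9]{BL}}]
Let $z$ be such a weak solution and $\bar z$ a smooth solution. Delete all tensor terms, and replace $6/5$ by $3/2$ in $g_*$. Then the conclusion of Proposition \ref{prop:weight} holds for almost all $t$. In particular, $z(0)=\bar z(0)$ implies $z=\bar z$.
\end{Proposition}

\begin{proof}
We have $\cE-E(z)=a\|\theta\|_2^2-E(\bar z)-\int_\Omega\omega_{\bar z}\cdot(z-\bar z)\dx$. This is absolutely continuous in time, because $\bar z$ is smooth, $\theta\in L^2(H^1)$ and $\partial_t\theta\in L^2((H^1)^*)$. Since $\int_\Omega\theta\,\partial_t\pi\dx=\int_\Omega(\nu-\rho)\partial_t\psi\dx$, its derivative is
\[
2a\langle\partial_t\theta,\theta\rangle-\langle\partial_tz,\omega_{\bar z}\rangle-\langle\partial_t\bar z,\omega_z-\omega_{\bar z}\rangle+\int_\Omega\rho\,\partial_t\psi\dx .
\]
Insert \eqref{eq:weak}, integrate in time and add \eqref{eq:energy}. As $P$ is linear in the test function, this gives the integrated form of \eqref{eq:id} with $\le$ in place of equality.

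Without the tensor terms, the proof of \eqref{eq:app} uses only the embedding $H^1\subset L^6$, provided $\|\rho\,\partial_t\psi\|_1$ is estimated with the exponent $3/2$ and $\|\theta\|_6^2$. Hence \eqref{eq:app} holds in three dimensions, and \eqref{eq:main} follows. Finally, $g_*\in L^1(0,T)$ because $\na\phi\in L^2(L^3)$, so Gronwall's lemma gives uniqueness.
\end{proof}

\begin{thebibliography}{99}\small

\bibitem{B3d} A. Brunk, Existence and weak-strong uniqueness for global weak solutions for the viscoelastic phase separation model in three space dimensions, arXiv:2208.01374.

\bibitem{Bth} A. Brunk, \emph{Viscoelastic phase separation: Well-posedness and numerical analysis}, dissertation, Johannes Gutenberg-Universität Mainz, 2022.

\bibitem{BDE} A. Brunk, B. Dünweg, H. Egger, O. Habrich, M. Lukáčová-Medviďová and D. Spiller, Analysis of a viscoelastic phase separation model, \emph{J. Phys.: Condens. Matter} 33 (2021), 234002.

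\bibitem{BEHL1} A. Brunk, H. Egger, O. Habrich and M. Lukáčová-Medviďová, Relative energy estimates for the Cahn-Hilliard equation with concentration dependent mobility, arXiv:2102.05704.

\bibitem{BEHL2} A. Brunk, H. Egger, O. Habrich and M. Lukáčová-Medviďová, Error analysis for a viscoelastic phase separation model, arXiv:2407.01803.

\bibitem{BLex} A. Brunk and M. Lukáčová-Medviďová, Global existence of weak solutions to viscoelastic phase separation: Part I. Regular case, arXiv:1907.03480.

\bibitem{BL} A. Brunk and M. Lukáčová-Medviďová, Relative energy and weak-strong uniqueness of a two-phase viscoelastic phase separation model, \emph{Z. Angew. Math. Mech.}, doi:10.1002/zamm.202100240; arXiv:2104.00589, whose numbering we follow.

\bibitem{Daf} C. M. Dafermos, The second law of thermodynamics and stability, \emph{Arch. Rational Mech. Anal.} 70 (1979), 167--179.

\bibitem{DiP} R. J. DiPerna, Uniqueness of solutions to hyperbolic conservation laws, \emph{Indiana Univ. Math. J.} 28 (1979), 137--188.

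\bibitem{GH} M. I. Gau and K. Hopf, Well-posedness and relaxation in a simplified model for viscoelastic phase separation via Hilbertian gradient flows, arXiv:2508.10722.

\bibitem{Gris} P. Grisvard, \emph{Elliptic Problems in Nonsmooth Domains}, Pitman, 1985.

\bibitem{LP} J.-L. Lions and G. Prodi, Un théorème d'existence et unicité dans les équations de Navier-Stokes en dimension 2, \emph{C. R. Acad. Sci. Paris} 248 (1959), 3519--3521.

\bibitem{LMN} M. Lukáčová-Medviďová, H. Mizerová and Š. Nečasová, Global existence and uniqueness result for the diffusive Peterlin viscoelastic model, \emph{Nonlinear Anal.} 120 (2015), 154--170.

\bibitem{Tanaka} H. Tanaka, Viscoelastic phase separation, \emph{J. Phys.: Condens. Matter} 12 (2000), R207--R264.

\bibitem{Temam} R. Temam, \emph{Navier-Stokes Equations: Theory and Numerical Analysis}, North-Holland, 1977.

\bibitem{ZZE} D. Zhou, P. Zhang and W. E, Modified models of polymer phase separation, \emph{Phys. Rev. E} 73 (2006), 061801.

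\end{thebibliography}
\end{document}
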